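\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\title{A short proof of Anderson localisation for infinitely many particles in Hartree-Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of Ducatez's localisation theorem for the Hartree-Fock operator of infinitely many lattice fermions in a random crystal with a gap $G$. For a weak interaction, the spectrum is pure point with exponentially decaying eigenvectors near every band edge. At strong disorder the same holds on the whole spectrum, for interactions of $\ell^1$ norm up to $G/6$, and only the supremum of the single-site density has to be small. The proof carries one weighted inequality from scale to scale at a fixed energy. It uses neither path expansions of the resolvent nor Lifshitz tails.
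\end{abstract}

\tableofcontents

\section{Introduction}

Disorder can trap a quantum particle, as Anderson discovered \cite{And}. For one particle in arbitrary dimension this is proved by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS} or by the fractional moments of Aizenman and Molchanov \cite{AM}.

Much less is known for interacting particles at positive density. Mean-field models of disordered crystals were constructed by Canc\`es, Lahbabi and Lewin \cite{CLL}. Ducatez \cite{Duc} then studied, on the lattice, the Hartree-Fock equation
\begin{equation}\label{HF}
H=-\Delta+V+A(\gamma),\qquad \gamma=\one_{<\mu}(H),
\end{equation}
in which $A(\gamma)$ contains the direct and exchange terms and $\mu$ lies in a gap. He obtained localisation at the band edges and at strong disorder. The difficulty is that every entry of $A(\gamma)$ depends on all the random variables, and not monotonically. Matos and Schenker \cite{MS} and Matos \cite{Mat} later applied fractional moments to related models. Their results concern positive temperature, a diagonal mean field and densities supported on the whole line, so they do not cover \eqref{HF}.

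We give a simpler proof of the theorem of \cite{Duc}. Three ideas are taken from that paper: solving \eqref{HF} by contraction, using the invariance of $\gamma$ under constant shifts of $V$, and freezing the potential outside a doubled box to recover independence. The other steps are replaced as follows.
\begin{itemize}
\item Locality follows from one inequality with the exponential weights of Combes and Thomas \cite{CT}. No series has to be summed.
\item The Wegner estimate starts, as in \cite{Weg}, from a sum of partial derivatives. It ends with the convexity of the trace norm, in place of an analysis of conditional densities.
\item The induction is done at a fixed energy and allows a single bad region, as in Spencer's scheme \cite{Spe,Chu1}. We define good boxes by a weighted inequality in the spirit of Agmon \cite{Agm}. The tree expansion and the geometric cases of \cite{Duc} are then replaced by the choice of one weight.
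\item The energy is eliminated afterwards, by counting the zeros of a polynomial. Reductions from fixed to variable energy appear in \cite{ETV,Chu1,Chu2}, and Chulaevsky already counts intervals of bad energies. The version used here needs only independence. The final step follows von Dreifus and Klein \cite{DK}.
\end{itemize}
For the band edges, \cite{Duc} appeals to Lifshitz tails of the linear model. We prove the initial estimate directly, by playing unique continuation against a large deviation bound. Unique continuation entered the subject with \cite{BK}, and Seelmann and T\"aufer \cite{ST} used it in this way at internal edges in the continuum. On the lattice we only need the elementary ``cone property'' (see \cite{LZ}). All these references are given for credit: the proof relies only on textbook analysis and probability.

Section \ref{SModel} describes the model and states the results. The mean-field operator is constructed in Section \ref{SConstr}. Sections \ref{SLocal} and \ref{SWegner} establish locality and the Wegner estimate, and Section \ref{SMulti} completes the proof.

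\section{Model and results}\label{SModel}

We work on $\ell^2(\Z^d)$. As in \cite{Duc}, $-\Delta$ denotes the matrix with entry $1$ between nearest neighbours and $0$ elsewhere. We write $|x|$ for the maximum norm and $B_L(x)=\{y:|y-x|\le L\}$ for the box of real radius $L\ge1$. The matrix $\one_DK\one_D$ acting on $\ell^2(D)$ is denoted by $K_{|D}$.

The random potential is $V=V_0+v$. Here $V_0$ is periodic, and the $v_x$ are independent with a common law whose support is called $X$. The assumptions are those of \cite{Duc}.

\begin{description}
\item[(A1) Regularity.] The set $X$ is bounded and the law has a piecewise Lipschitz density $\rho$.
\item[(A2) Gap.] For some $\mu\in\R$ and $G>0$, the almost sure spectrum of $-\Delta+V_0+v$ does not meet $(\mu-G/2,\mu+G/2)$.
\item[(A3) Short range.] The interaction $W$ is real and even, and $|W(x)|\le C_We^{-\nu|x|}$ with $\nu>0$.
\end{description}

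From (A1) we only use that $X$ and $\rho$ are bounded and that $v_x$ lies almost surely in the interior of $X$. The last fact holds because every point where $\rho$ is positive and continuous is interior to $X$. The mean field in \eqref{HF} is
\[
A(\gamma)(x,y)=\one_{x=y}\sum_zW(x-z)\gamma(z,z)-W(x-y)\gamma(x,y).
\]
Throughout the paper we assume (A1)--(A3) and
\[
w:=\|W\|_{\ell^1}\le G/6 .
\]
The positive constants $C$ and $a$ depend only on $d,G,C_W,\nu$, and $C$ may change from line to line. The length $L_*$, which will be increased finitely many times, depends only on these parameters and on an upper bound for $\|\rho\|_\infty$.

A potential is \emph{admissible} if it belongs to $V_0+X^{\Z^d}$. Let $\mathcal U$ be the open set of real potentials at $\ell^\infty$ distance less than $G/20$ from an admissible one.

\begin{Theo}[Existence]\label{TExist}
For every $V\in\mathcal U$, equation \eqref{HF} has exactly one solution $(\gamma(V),H(V))$.
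\end{Theo}

We set $H_{min}=H(V_0+v)$. Its spectrum is almost surely equal to a deterministic set $\Sigma_W$ (Corollary \ref{CSpec}). We say that $H_{min}$ is \emph{localised} in $I\subset\R$ if, almost surely, its spectrum in $I$ is pure point and every eigenvector with eigenvalue in $I$ decays exponentially.

\begin{Theo}[Anderson localisation in Hartree-Fock theory]\label{TMain}
Assume (A1), (A2) and (A3).
\begin{enumerate}
\item There are $\epsilon_0,\delta_0>0$, depending only on $d,G,C_W,\nu,V_0,\rho$, such that for $\|W\|_{\ell^1}<\epsilon_0$ the operator $H_{min}$ is localised in $\{E:\dist(E,\R\setminus\Sigma_W)<\delta_0\}$. This set contains the interval $(E_0-\delta_0,E_0+\delta_0)$ around every edge $E_0$ of $\Sigma_W$.
\item There is $\rho_*>0$, depending only on $d,G,C_W,\nu$, such that for $\|\rho\|_\infty\le\rho_*$ and $\|W\|_{\ell^1}\le G/6$ the operator $H_{min}$ is localised in $\R$.
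\end{enumerate}
\end{Theo}

This contains the main theorem of \cite{Duc}, whose second part asks that $\|\rho\|_\infty+\|\rho'\|_\infty$ be small. It matters that $\rho_*$ does not depend on $X$ or $V_0$: strong disorder forces $X$ to be large, and in general $V_0$ must then be large to keep the gap open. The proof has three steps.

\paragraph{Step 1.} The operator in a box hardly depends on the potential outside the doubled box.

\begin{Theo}[Locality]\label{TLocal}
There is $a\in(0,\nu/2]$ such that, whenever $V_1,V_2\in\mathcal U$ coincide on $B_{2L}(x)$,
\[
\big\|\big(H(V_1)-H(V_2)\big)\one_{B_L(x)}\big\|\le Ce^{-aL}.
\]
\end{Theo}

\paragraph{Step 2.} A given energy is rarely close to an eigenvalue of a box.

\begin{Theo}[Wegner estimate]\label{TWegner}
Let $D=B_L(z)$ with $L\ge L_*$, let $E\in\R$ and $0<\epsilon\le L^{-2d}$. Fix arbitrary values $v_x\in X$ for $x\notin B_{2L}(z)$. With respect to the remaining variables,
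\[
\PP\big[\dist\big(E,\sigma(H(V)_{|D})\big)\le\epsilon\big]\le C\|\rho\|_\infty L^{5d}\epsilon .
\]
\end{Theo}

\paragraph{Step 3.} Localisation is reduced to an estimate at one scale. Fix an interior point $v_*$ of $X$. For $B=B_L(x)$, let $V^B$ be equal to $V_0+v$ on $B_{2L}(x)$ and to $V_0+v_*$ elsewhere, and put $H^B=H(V^B)$. This operator acts on the whole of $\ell^2(\Z^d)$, but depends only on the variables in $B_{2L}(x)$.

\begin{Theo}[Localisation criterion]\label{TCrit}
Let $L_0\ge L_*$ and let $I$ be a compact interval. Suppose that for every $E\in I$ and every box $B$ of radius $L_0$, with probability at least $1-L_0^{-7d}$,
\begin{equation}\label{Init}
\|(H^B-E)\psi\|\ge L_0^{-1/10}\|\psi\|\quad\text{for all $\psi$ supported in $B$.}
\end{equation}
Then $H_{min}$ is localised in $I$.
\end{Theo}

We check \eqref{Init} in the two regimes in Sections \ref{SStrong} and \ref{SEdge}.

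\section{The mean-field operator: proof of Theorem \ref{TExist}}\label{SConstr}

We begin with a standard remark (see \cite{Kir}). By independence, the translates of $v$ by the periods of $V_0$ are almost surely dense in $X^{\Z^d}$ for the product topology. Suppose that $v\mapsto K(v)$ is a strongly continuous family of bounded self-adjoint operators, covariant under these translations. If $v$ has dense translates, every $K(v')$ is a strong limit of unitary conjugates of $K(v)$. Hence
\begin{equation}\label{Dense}
\sigma(K(v'))\subset\sigma(K(v))\quad\text{for all }v'\in X^{\Z^d}.
\end{equation}
In particular $-\Delta+V$ has the gap (A2) for \emph{every} admissible $V$.

\begin{proof}[Proof of Theorem \ref{TExist}]
The Schur test gives $\|A(Z)\|\le2w\|Z\|$, and $A(1)$ is a constant of modulus at most $w$. Writing $\gamma=\frac12+(\gamma-\frac12)$, we get
\begin{equation}\label{Abound}
\|A(\gamma)\|\le3w/2\le G/4\quad\text{for }0\le\gamma\le1 .
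\end{equation}
For such $\gamma$ and for $V\in\mathcal U$, the spectrum of $K=-\Delta+V+A(\gamma)$ is therefore at distance at least $g:=G/2-G/20-G/4=G/5$ from $\mu$. So $R(s)=(K-\mu-is)^{-1}$ has norm at most $(g^2+s^2)^{-1/2}$, and
\[
\Pi(K):=\one_{<\mu}(K)=\frac12-\frac1{2\pi}\lim_{T\to\infty}\int_{-T}^TR(s)\,ds .
\]
For two such operators and any bounded $\chi$, the resolvent identity yields
\begin{equation}\label{Inter}
\Pi(K_1)\chi-\chi\Pi(K_2)=\frac1{2\pi}\int_\R R_1(s)\,(K_1\chi-\chi K_2)\,R_2(s)\,ds .
\end{equation}
With $\chi=1$ this gives $\|\Pi(K_1)-\Pi(K_2)\|\le\|K_1-K_2\|/(2g)$. Thus $\gamma\mapsto\Pi(-\Delta+V+A(\gamma))$ is a contraction of $\{0\le\gamma\le1\}$, with ratio $w/g\le5/6$.
\end{proof}

\begin{Lem}\label{LDer}
The map $V\mapsto A(\gamma(V))$ is smooth on $\mathcal U$. Its first and second derivatives $A'_u$, $A''_u$ in a direction $u$ with $\|u\|_\infty\le1$ satisfy
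\[
\|A'_u\|\le\frac{30w}G,\qquad\|A''_u\|\le C,\qquad\|A'_{\delta_x}\|\le\frac C{|V(x)-\mu|},\qquad A'_u=0\ \text{ if $u$ is constant}.
\]
\end{Lem}

\begin{proof}
The map $\Pi$ is smooth near $K=H(V)$, with $d\Pi[Z]=\frac1{2\pi}\int RZR\,ds$ and $d^2\Pi[Z,Z]=-\frac1\pi\int RZRZR\,ds$. Since $\|d\Pi\circ A\|\le5/6$, the implicit function theorem shows that $\gamma(V)$ is smooth. Differentiating \eqref{HF} in the direction $u$ gives
\[
\gamma'=d\Pi[u+A(\gamma')],\qquad\gamma''=d\Pi[A(\gamma'')]+d^2\Pi[u+A(\gamma'),u+A(\gamma')].
\]
Hence $\|\gamma'\|\le6\|d\Pi[u]\|\le3/g$, and then $\|\gamma''\|\le C$. This proves the first two bounds. Next,
\[
(V(x)-\mu-is)R(s)\delta_x=\delta_x-R(s)(-\Delta+A(\gamma))\delta_x
\]
has norm at most $C$. For $u=\delta_x$ we obtain $\|d\Pi[u]\|\le\int\|R(s)\delta_x\|\,\|R(-s)\delta_x\|\,ds\le C/|V(x)-\mu|$, which is the third bound. Finally, adding a small constant $t$ to $H(V)$ does not change its spectral projection below $\mu$, so $\gamma(V+t)=\gamma(V)$ by uniqueness.
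\end{proof}

\section{Locality: proof of Theorem \ref{TLocal}}\label{SLocal}

For $V\in\mathcal U$, the operator $H=H(V)$ satisfies $|H(y,z)|\le Ce^{-\nu|y-z|}$ when $y\ne z$. If $\varphi$ is a real $b$-Lipschitz function on $\Z^d$ with $b\le\nu/2$, the Schur test gives the Combes-Thomas bound
\begin{equation}\label{CT}
\|e^\varphi He^{-\varphi}-H\|\le C\sum_ze^{-\nu|z|}(e^{b|z|}-1)\le Cb .
\end{equation}
In the same way $w_b:=\sum_z|W(z)|e^{b|z|}\le w+Cb$.

\begin{proof}[Proof of Theorem \ref{TLocal}]
Write $H_j=H(V_j)$, $\gamma_j=\gamma(V_j)$ and $Z=\gamma_1-\gamma_2$. Let $S$ be the complement of $B_{2L}(x)$, let $\chi=1-\one_S$ and $\varphi=b\dist(\cdot,S)$, with $b$ small. The number
\[
M=\sup_{y,z}e^{\min(\varphi(y),\varphi(z))}|Z(y,z)|
\]
is finite because $\varphi$ is bounded. The Schur test gives $\|e^\varphi A(Z)\|\le2w_bM$.

Since $\chi V_1=\chi V_2$, we have $H_1\chi-\chi H_2=[H_1,\chi]+\chi A(Z)$. The entry $(y,z)$ of the commutator vanishes unless exactly one of $y,z$ lies in $S$, and in that case $\varphi(y)\le b|y-z|$. So $\|e^\varphi[H_1,\chi]\|\le C$. By \eqref{CT},
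\[
\|e^\varphi R_1(s)e^{-\varphi}\|\le\frac g{g-Cb}\,(g^2+s^2)^{-1/2}.
\]
Now $Z(y,z)=(\gamma_1\chi-\chi\gamma_2)(y,z)$ for $y,z\notin S$, while the other pairs contribute at most $1$ to $M$. From \eqref{Inter} we conclude that
\[
M\le1+\|e^\varphi(\gamma_1\chi-\chi\gamma_2)\|\le1+\frac{C+2w_bM}{2(g-Cb)} .
\]
Because $w\le5g/6$, we can fix $b=a$ so small that $w_a\le\frac67(g-Ca)$. Then $M\le C$, and so $\|e^\varphi A(Z)\|\le C$. On $B_L(x)$ we have $\varphi\ge aL$ and $V_1=V_2$. The theorem follows by taking adjoints.
\end{proof}

\begin{Cor}\label{CSpec}
There is a compact set $\Sigma_W$ such that $\sigma(H_{min})=\Sigma_W$ almost surely, and $\sigma(H(V))\subset\Sigma_W$ for every admissible $V$.
\end{Cor}

\begin{proof}
The family $H(V_0+v)$ is covariant by uniqueness, and strongly continuous for the product topology by Theorem \ref{TLocal} and Lemma \ref{LDer}. Apply \eqref{Dense}.
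\end{proof}

\section{A Wegner estimate by convexity: proof of Theorem \ref{TWegner}}\label{SWegner}

A constant shift of the potential moves all the eigenvalues, so each eigenvalue is moved by at least one site. An eigenvalue which crosses $E$ at positive speed creates a convex corner in $\Tr|H_{|D}-E|$. This function is Lipschitz and almost convex, so it has room for only a few such corners.

\begin{proof}[Proof of Theorem \ref{TWegner}]
Let $n=|B_{2L}(z)|$. We regard $K=(H(V)-E)_{|D}$ as a function of the $n$ numbers $V(x)$, $x\in B_{2L}(z)$.

\medskip\noindent\textbf{Step 1.} Let $u$ be the indicator of the complement of $B_{2L}(z)$. Taylor's formula and Theorem \ref{TLocal}, applied to $V$ and $V+tu$, give $t\|A'_u\one_D\|\le Ce^{-aL}+Ct^2$. With $t=e^{-aL/2}$ we find $\|A'_u\one_D\|\le1/2$ for $L\ge L_*$. Since $A'_{1-u}=-A'_u$,
\[
\sum_{x\in B_{2L}(z)}\partial_xK=(1-A'_u)_{|D}\ge\frac12 .
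\]
The event to be estimated is therefore contained in the union of the $n$ events
\[
\mathcal E_x=\Big\{K\text{ has a unit eigenvector $\psi$ with eigenvalue in $[-\epsilon,\epsilon]$ and }\langle\psi,\partial_xK\,\psi\rangle\ge\tfrac1{2n}\Big\}.
\]
Fix $x$ and all the variables other than $t=V(x)$. Let $Y\subset V_0(x)+X$ be the set of values of $t$ for which $\mathcal E_x$ occurs. It suffices to show that its Lebesgue measure satisfies $|Y|\le Cn^4\epsilon$.

\medskip\noindent\textbf{Step 2.} For $t\in Y$, the eigenvalue equation gives $|t-E|\,|\psi(x)|\le C$, where $\psi(x)=0$ if $x\notin D$. By Lemma \ref{LDer},
\[
\frac1{2n}\le|\psi(x)|^2+\|A'_{\delta_x}\|\le\frac C{|t-E|}+\frac C{|t-\mu|} .
\]
So $Y$ lies within distance $Cn$ of $\{E,\mu\}$. It is covered by $Cn$ intervals of radius $G/100$ centred at points of $Y$. Let $J=[\alpha,\beta]$ be one of them and put $h=4n\epsilon$. For $L\ge L_*$ we have $h\le G/100$, so the potential stays in $\mathcal U$ when $t\in[\alpha-h,\beta+h]$. On that interval $\|K'(t)\|+\|K''(t)\|\le C$.

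\medskip\noindent\textbf{Step 3.} The function $f(t)=\Tr|K(t)|$ is $Cn$-Lipschitz. For $t\in J$, take any orthonormal eigenbasis $(\psi_j)$ of $K(t)$, with eigenvalues $\lambda_j$, and set $b_j=\langle\psi_j,K'(t)\psi_j\rangle$. The trace norm of a matrix is at least the sum of the moduli of its diagonal entries. Therefore
\[
f(t\pm h)\ge\sum_j|\lambda_j\pm hb_j|-Cnh^2 .
\]
Using $|\lambda+b|+|\lambda-b|=2\max(|\lambda|,|b|)$, we obtain
\[
f(t+h)+f(t-h)-2f(t)\ge2\sum_j\big(h|b_j|-|\lambda_j|\big)_+-Cnh^2\ge2\epsilon\,\one_Y(t)-Cnh^2 .
\]
In the last step, for $t\in Y$, we chose a basis containing the vector $\psi$ of $\mathcal E_x$. The integral of the left side over $J$ is
\[
\Big(\int_{\beta-h}^\beta-\int_{\alpha-h}^\alpha\Big)\big(f(t+h)-f(t)\big)\,dt\le Cnh^2 .
\]
Hence $|Y\cap J|\le Cnh^2/\epsilon\le Cn^3\epsilon$, and it remains to sum over the $Cn$ intervals.
\end{proof}

\section{Multiscale analysis: proof of Theorems \ref{TCrit} and \ref{TMain}}\label{SMulti}

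\subsection{Good boxes}

Put $N_L=\exp(L^{3/4})$.

\begin{Def}
The box $B=B_L(x)$ is $(E,m)$-good if
\begin{equation}\label{Good}
|\psi(x)|<N_L\,\big\|e^{-m|\cdot-x|}(H^B-E)\psi\big\|\quad\text{for all $\psi\ne0$ supported in $B$.}
\end{equation}
Otherwise it is $(E,m)$-bad.
\end{Def}

This property depends only on the variables in $B_{2L}(x)$. Two boxes of radius $L$ whose centres are more than $4L$ apart are therefore independent. The following maximum principle is the only use we make of good boxes.

\begin{Lem}\label{LMax}
Let $L\ge L_*$, $m\le a$ and $m'=m-4L^{-1/4}>0$. Suppose that $B=B_L(x)$ is $(E,m)$-good. Let $H=H(V')$, where $V'$ is admissible and equal to $V$ on $B_{2L}(x)$. If $\varphi$ is $m'$-Lipschitz and $e^\varphi\psi$ is bounded, then
\[
e^{\varphi(x)}|\psi(x)|\le N_L^2\,\|e^\varphi(H-E)\psi\|_\infty+N_L^{-2}\,\|e^\varphi\psi\|_\infty .
\]
\end{Lem}

\begin{proof}
We may assume $\varphi(x)=0$, so that $e^{-\varphi(z)}\le e^{m'|z-x|}$. Call the two norms on the right $F$ and $M$. We apply \eqref{Good} to $\one_B\psi$, and write
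\[
(H^B-E)\one_B\psi=\one_B(H-E)\psi+(H^B-H)\one_B\psi+[H,\one_B]\psi .
\]
After multiplication by $e^{-m|\cdot-x|}$, the first term has norm at most $|B|F$. By Theorem \ref{TLocal}, the second has norm at most $C|B|e^{(m'-a)L}M\le C|B|N_L^{-4}M$. The third involves only pairs $(y,z)$ with exactly one point in $B$. For these, $|y-x|+|y-z|\ge\max(L,|z-x|)$, and so
\[
e^{-m|y-x|}|H(y,z)|\,|\psi(z)|\le|H(y,z)|\,e^{m|y-z|}e^{-(m-m')L}M\le Ce^{-\nu|y-z|/2}N_L^{-4}M .
\]
The sum over these pairs is at most $C|B|N_L^{-4}M$. Altogether $|\psi(x)|\le|B|N_LF+C|B|N_L^{-3}M$, and $C|B|\le N_L$ for $L\ge L_*$.
\end{proof}

\subsection{From one scale to the next}

\begin{Prop}\label{PScale}
Let $\ell\ge L_*$, $L=\ell^{3/2}$, $m\le a$ and $m'=m-4\ell^{-1/4}>0$. Let $\Lambda=B_L(x)$, and suppose that there is a box $D$ of radius $4\ell$ such that
\begin{enumerate}
\item $B_\ell(z)$ is $(E,m)$-good for every $z\in\Lambda\setminus D$;
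\item $\dist\big(E,\sigma((H^\Lambda)_{|D})\big)\ge N_\ell^{-1}$.
\end{enumerate}
Then $\Lambda$ is $(E,m')$-good.
\end{Prop}

\begin{proof}
We use a weight for which crossing $D$ costs nothing:
\[
\varphi(z)=-m'\min\big(|z-x|,\ \dist(x,D)+\dist(z,D)\big).
\]
It is $m'$-Lipschitz, constant on $D$, zero at $x$, and at most $-m'|z-x|+8a\ell$. Write $H=H^\Lambda$ and $N=N_\ell$. For $\psi\ne0$ supported in $\Lambda$, set
\[
F=\|e^\varphi(H-E)\psi\|_\infty,\qquad M=\|e^\varphi\psi\|_\infty,\qquad M_1=N^2F+N^{-2}M .
\]
Since $B_{2\ell}(z)\subset B_{2L}(x)$ for $z\in\Lambda$, Lemma \ref{LMax} gives $e^\varphi|\psi|\le M_1$ outside $D$. On $D$ we have
\[
(H_{|D}-E)\one_D\psi=\one_D(H-E)\psi-\one_DH\one_{D^c}\psi .
\]
After multiplication by $e^\varphi$, the right side is bounded at each $y\in D$ by
\[
F+\sum_{z\notin D}|H(y,z)|e^{m'|y-z|}M_1\le CM_1 .
\]
As $\varphi$ is constant on $D$, the second hypothesis gives $e^\varphi|\psi|\le C|D|NM_1$ on $D$. Hence $M\le C|D|(N^3F+N^{-1}M)$, which implies $M\le N^4F$ for $\ell\ge L_*$. Finally
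\[
|\psi(x)|\le M\le N^4e^{8a\ell}\,\big\|e^{-m'|\cdot-x|}(H-E)\psi\big\| .
\]
This proves \eqref{Good}, because $M>0$ and $N^4e^{8a\ell}<\exp(\ell^{9/8})=N_L$.
\end{proof}

Let $L_0\ge L_*$ and define
\[
L_{k+1}=L_k^{3/2},\qquad m_0=L_0^{-1/8},\qquad m_{k+1}=m_k-4L_k^{-1/4}.
\]
If $L_*$ is large, then $m_0/2\le m_k\le a$ for all $k$.

\begin{Cor}\label{CFixed}
Under the hypothesis of Theorem \ref{TCrit}, for all $k\ge0$, $x\in\Z^d$ and $E\in I$,
\[
\PP\big[B_{L_k}(x)\text{ is $(E,m_k)$-bad}\big]\le L_k^{-7d}.
\]
\end{Cor}

\begin{proof}
Suppose that \eqref{Init} holds for $B=B_{L_0}(x)$, and let $\varphi=-m_0|\cdot-x|$. By \eqref{CT}, every $\psi\ne0$ supported in $B$ satisfies
\[
\|e^\varphi(H^B-E)\psi\|\ge\big(L_0^{-1/10}-Cm_0\big)\|e^\varphi\psi\|>N_{L_0}^{-1}|\psi(x)| .
\]
This settles the case $k=0$.

Now let $\ell=L_k$, $L=L_{k+1}$ and $\Lambda=B_L(x)$. Either two bad boxes of radius $\ell$ have centres in $\Lambda$ more than $4\ell$ apart, or the first hypothesis of Proposition \ref{PScale} holds with $D=B_{4\ell}(u)$ for some $u\in\Lambda$. For each $u$ we have $B_{8\ell}(u)\subset B_{2L}(x)$, so Theorem \ref{TWegner} applies to $(H^\Lambda)_{|D}$. By independence and a union bound, $\Lambda$ is bad with probability at most
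\[
|\Lambda|^2\ell^{-14d}+C\|\rho\|_\infty|\Lambda|\,\ell^{5d}N_\ell^{-1}\le(9^d+1)\,\ell^{-11d}\le\ell^{-21d/2}=L^{-7d}.\qedhere
\]
\end{proof}

\subsection{From one energy to all energies}

\begin{Lem}\label{LTwo}
Under the hypothesis of Theorem \ref{TCrit}, let $B$ and $B'$ be boxes of radius $L_k$ whose centres are more than $4L_k$ apart. Then
\[
\PP\big[\exists E\in I:\ B\text{ and }B'\text{ are both $(E,m_k)$-bad}\big]\le CL_k^{-6d}.
\]
\end{Lem}

\begin{proof}
The box $B=B_{L_k}(x)$ is good exactly when the Hermitian matrix
\[
Q_B(E)=\Big(N_{L_k}^2(H^B-E)e^{-2m_k|\cdot-x|}(H^B-E)-\one_{\{x\}}\Big)_{|B}
\]
is positive definite. So the bad energies form a closed set, and $\det Q_B$ vanishes on its boundary. The coefficient of $E^2$ in $Q_B$ is positive definite, so $\det Q_B$ is a polynomial of degree $2|B|$. Let $\mathcal Z_B$ consist of its zeros in $I$ and of the point $\min I$.

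If both boxes are bad at some energy of $I$, consider the smallest such energy. It is either $\min I$ or a boundary point of one of the two bad sets. Thus $B'$ is bad at a point of $\mathcal Z_B$, or $B$ is bad at a point of $\mathcal Z_{B'}$. The set $\mathcal Z_B$ is independent of $H^{B'}$, and $\mathcal Z_{B'}$ is independent of $H^B$. By Corollary \ref{CFixed}, each alternative has probability at most $(2|B|+1)L_k^{-7d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCrit}]
Write $H=H_{min}$. Since $\sum_kL_{k+1}^dL_k^{-6d}<\infty$, Lemma \ref{LTwo} and the Borel-Cantelli lemma show that the following holds almost surely. For every $x$, for all large $k$ and whenever $4L_k<|z-x|\le4L_{k+1}$, there is no $E\in I$ at which both $B_{L_k}(x)$ and $B_{L_k}(z)$ are bad.

Let $\psi$ be a polynomially bounded solution of $H\psi=E\psi$ with $E\in I$, and suppose that $\psi(x)\ne0$. Put $m=m_0/2$ and $M_y=\sup_ze^{-m|z-y|}|\psi(z)|<\infty$. By Lemma \ref{LMax},
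\begin{equation}\label{MaxP}
e^{-m|z-y|}|\psi(z)|\le N_{L_k}^{-2}M_y\quad\text{for all $y$, if $B_{L_k}(z)$ is $(E,m_k)$-good.}
\end{equation}
Taking $y=z=x$, we see that $B_{L_k}(x)$ is bad for all large $k$. Hence every $z$ outside some finite set $S$ is the centre of a good box. By \eqref{MaxP}, the supremum $M_y$ is then attained in $S$. This gives exponential decay:
\[
|\psi(y)|\le M_y=\max_{z\in S}e^{-m|z-y|}|\psi(z)|\quad\text{for all }y .
\]

We conclude with the classical argument on generalised eigenfunctions \cite{Ber}. Let $\tau_{xy}$ be the spectral measure of $H$ between $\delta_x$ and $\delta_y$. Put $c_x=(1+|x|)^{-2d}$ and $\tau=\sum_xc_x\tau_{xx}$. By the Cauchy-Schwarz inequality, $\tau_{xy}$ has a density $p_E(x,y)$ with respect to $\tau$, bounded by $(c_xc_y)^{-1/2}$. For $\tau$-almost every $E$, the functions $p_E(\cdot,y)$ solve $H\psi=E\psi$, and they are not all zero because $\sum_xc_xp_E(x,x)=1$. They are polynomially bounded, so for $E\in I$ they decay exponentially. Thus $\tau$-almost every $E\in I$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point.
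\end{proof}

\subsection{Strong disorder}\label{SStrong}

\begin{proof}[Proof of Theorem \ref{TMain}, part 2]
Take for $L_0$ the value of $L_*$ associated with the bound $\|\rho\|_\infty\le1$. By \eqref{Abound}, the inequality \eqref{Init} holds as soon as $|V(y)-E|\ge2d+G+1$ for all $y\in B$. This fails with probability at most $2(2d+G+1)(3L_0)^d\|\rho\|_\infty$, whatever the energy. Choose $\rho_*\le1$ so that this is at most $L_0^{-7d}$, and apply Theorem \ref{TCrit} to the intervals $[-j,j]$, $j\in\mathbb N$.
\end{proof}

\subsection{The edges of the bands}\label{SEdge}

The idea is that at most sites the potential can be moved a little in both directions. If $H^B$ had spectrum very close to an energy outside $\Sigma_W$, such a move would push the spectrum onto that energy, in contradiction with Corollary \ref{CSpec}.

Let $\kappa=4d+G+2\sup\|V\|_\infty$, where the supremum runs over admissible potentials. By \eqref{Abound}, $2d+\|V-\lambda\|_\infty\le\kappa$ for all admissible $V$ and all $\lambda\in\Sigma_W$. Let $\Gamma$ be the set of the $2d$ vectors $e_1$, $2e_1$ and $e_1\pm e_j$ with $2\le j\le d$. A \emph{chain} of length $r$ is a sequence of $r$ sites with increments in $\Gamma$. Its sites are distinct, since the first coordinate increases.

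\begin{Lem}[Unique continuation]\label{LUC}
Let $P$ be the indicator of a set which meets every chain of length $r$. For $V$ admissible, $\lambda\in\Sigma_W$ and $\psi\in\ell^2(\Z^d)$,
\[
\|\psi\|\le\kappa^r\big(\|P\psi\|+\|(-\Delta+V-\lambda)\psi\|\big).
\]
\end{Lem}

\begin{proof}
Call the bracket $b$. Let $U_j$ be the set of $x$ such that every chain of length $j$ starting at $x$ meets $\{P=1\}$. Then $U_1=\{P=1\}$ and $U_r=\Z^d$. If $x\in U_{j+1}\setminus U_1$, then $x+\Gamma\subset U_j$. The value of $(-\Delta+V-\lambda)\psi$ at $x+e_1$ is $\psi(x)$ plus a linear combination of the values of $\psi$ on $x+\Gamma$. Solving for $\psi(x)$, we get
\[
\|\one_{U_{j+1}}\psi\|\le b+(2d-1+\|V-\lambda\|_\infty)\|\one_{U_j}\psi\|\le b+(\kappa-1)\|\one_{U_j}\psi\| .
\]
By induction $\|\one_{U_j}\psi\|\le\kappa^jb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}, part 1]
Call a value $t$ \emph{free} if $[t-\eta,t+\eta]\subset X$. By (A1) we can fix $\eta>0$ so small that $v_*$ is free and that $q=\PP[v_0\text{ is not free}]$ satisfies $2dq\le\kappa^{-400d}$. For an integer $r$, put
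\[
L_0=\kappa^{40r},\qquad\delta_0=L_0^{-1/10}=\kappa^{-4r},\qquad c=\tfrac12\kappa^{-r},\qquad\epsilon_0=\min\Big(\frac c2,\frac{Gc^2}{240}\Big).
\]
Fix $r$ so large that $L_0\ge L_*$ and $\eta c^2/4\ge2\delta_0$, and assume $w<\epsilon_0$.

Let $B$ be a box of radius $L_0$, and let $P$ be the indicator of the sites where $V^B-V_0$ takes a free value. All the other sites lie in the doubled box. The probability that they contain a chain of length $r$ is at most $(5L_0)^d(2dq)^r\le L_0^{-7d}$. We assume from now on that they do not, and prove that
\begin{equation}\label{Edge}
\dist\big(E',\sigma(H^B)\big)\ge\eta c^2/4\ge2\delta_0\quad\text{for every }E'\in\R\setminus\Sigma_W .
\end{equation}
This implies \eqref{Init} at every $E$ with $\dist(E,\R\setminus\Sigma_W)<\delta_0$. These energies form a countable union of compact intervals, so Theorem \ref{TCrit} will finish the proof.

For $|t|\le\eta$ the potential $V^B+tP$ is admissible. Set $H_t=H(V^B+tP)$ and $\beta(t)=\dist(E',\sigma(H_t))$. The function $\beta$ is continuous, and positive by Corollary \ref{CSpec}. As in Ekeland's principle \cite{Eke}, we consider a point $t$ which minimises $\beta(t)+c^2|t|/4$ on $[-\eta,\eta]$. If $|t|=\eta$, comparison with the value at $0$ gives \eqref{Edge}. It remains to exclude $|t|<\eta$.

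In that case write $\beta=\beta(t)$ and choose the sign so that $\lambda=E'\pm\beta$ belongs to $\sigma(H_t)$. Take unit vectors $\psi_j$ with $(H_t-\lambda)\psi_j\to0$. By Lemma \ref{LUC} and \eqref{Abound},
\[
\liminf_j\|P\psi_j\|\ge\kappa^{-r}-3w/2\ge c .
\]
Let $0<h\le\min(\beta,\eta-|t|)$. By Lemma \ref{LDer}, the operator $H_{t\mp h}$ differs from $H_t\mp hP$ by at most $30wh/G\le c^2h/8$ in norm. Moreover $\|(\beta-hP)\psi_j\|^2\le\beta^2-\beta h\|P\psi_j\|^2$. Therefore
\[
\beta(t\mp h)\le\limsup_j\|(H_{t\mp h}-E')\psi_j\|\le\sqrt{\beta^2-\beta hc^2}+\frac{c^2h}8\le\beta-\frac{3c^2h}8 .
\]
The term $c^2|t|/4$ increases by at most $c^2h/4$ when $t$ is replaced by $t\mp h$. This contradicts the choice of $t$, and proves \eqref{Edge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm}
{\sc S.~Agmon}, {\em Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

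\bibitem{AM}
{\sc M.~Aizenman and S.~Molchanov}, {\em Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys., 157 (1993), pp.~245--278.

\bibitem{And}
{\sc P.~W. Anderson}, {\em Absence of diffusion in certain random lattices}, Phys. Rev., 109 (1958), pp.~1492--1505.

\bibitem{Ber}
{\sc Yu.~M. Berezanskii}, {\em Expansions in eigenfunctions of selfadjoint operators}, American Mathematical Society, 1968.

\bibitem{BK}
{\sc J.~Bourgain and C.~Kenig}, {\em On localization in the continuous Anderson-Bernoulli model in higher dimension}, Invent. Math., 161 (2005), pp.~389--426.

\bibitem{CLL}
{\sc \'E.~Canc\`es, S.~Lahbabi and M.~Lewin}, {\em Mean-field models for disordered crystals}, J. Math. Pures Appl., 100 (2013), pp.~241--274.

\bibitem{Chu1}
{\sc V.~Chulaevsky}, {\em From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs}, arXiv:1205.5763.

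\bibitem{Chu2}
{\sc V.~Chulaevsky}, {\em Fixed-energy multi-particle MSA implies dynamical localization}, arXiv:1206.1952.

\bibitem{CT}
{\sc J.-M. Combes and L.~Thomas}, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., 34 (1973), pp.~251--270.

\bibitem{DK}
{\sc H.~von Dreifus and A.~Klein}, {\em A new proof of localization in the Anderson tight binding model}, Comm. Math. Phys., 124 (1989), pp.~285--299.

\bibitem{Duc}
{\sc R.~Ducatez}, {\em Anderson localisation for infinitely many interacting particles in Hartree-Fock theory}, arXiv:1602.02896.

\bibitem{Eke}
{\sc I.~Ekeland}, {\em On the variational principle}, J. Math. Anal. Appl., 47 (1974), pp.~324--353.

\bibitem{ETV}
{\sc A.~Elgart, M.~Tautenhahn and I.~Veseli\'c}, {\em Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method}, Ann. Henri Poincar\'e, 12 (2011), pp.~1571--1599.

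\bibitem{FS}
{\sc J.~Fr\"ohlich and T.~Spencer}, {\em Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys., 88 (1983), pp.~151--184.

\bibitem{Kir}
{\sc W.~Kirsch}, {\em An invitation to random Schr\"odinger operators}, in Random Schr\"odinger operators, Panoramas et Synth\`eses 25, Soci\'et\'e Math\'ematique de France, 2008.

\bibitem{LZ}
{\sc L.~Li and L.~Zhang}, {\em Anderson-Bernoulli localization on the 3D lattice and discrete unique continuation principle}, arXiv:1906.04350.

\bibitem{Mat}
{\sc R.~Matos}, {\em On the localization regime of certain random operators within Hartree-Fock theory}, arXiv:2305.00442.

\bibitem{MS}
{\sc R.~Matos and J.~Schenker}, {\em Localization and IDS regularity in the disordered Hubbard model within Hartree-Fock theory}, arXiv:1906.10800.

\bibitem{ST}
{\sc A.~Seelmann and M.~T\"aufer}, {\em Band edge localization beyond regular Floquet eigenvalues}, arXiv:1910.08508.

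\bibitem{Spe}
{\sc T.~Spencer}, {\em Localization for random and quasiperiodic potentials}, J. Stat. Phys., 51 (1988), pp.~1009--1019.

\bibitem{Weg}
{\sc F.~Wegner}, {\em Bounds on the density of states in disordered systems}, Z. Phys. B, 44 (1981), pp.~9--15.

\end{thebibliography}

\end{document}
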